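# Streaming approximate convex hulls without exponential dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum, Braverman, Kumar, Lang and Yang showed that if a stream of points in $\mathbb R^d$ has an $\epsilon$-hull of size $k$, then one pass and $\tilde O(d^{2d+2}k/\delta^2)$ stored points suffice to achieve error $\epsilon$ in all but a $\delta$ fraction of directions. They asked whether the exponential dependence on $d$ can be removed. We show that it can: $k^2\delta^{-3}\,\mathrm{polylog}(dk/\delta)$ points suffice, with no increase in the error. The exponent $2$ is optimal in their streaming model, because a bound $f(d,\delta)\,k^{2-\zeta}$ forces $f$ to be exponential in $d$. We also improve their near-linear bound to $O(d2^dk/\delta)$, and give a polynomial bound that does not depend on $d$ at all.

## 1. Introduction

### The problem

Let $P\subset\mathbb R^d$ be finite. A subset $T\subseteq P$ is an *$\epsilon$-hull* if every point of $P$ is within Euclidean distance $\epsilon$ of $\operatorname{conv}T$. Let $\mathrm{OPT}(P,\epsilon)$ be the least size of an $\epsilon$-hull.

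Write $h_S(g)=\max_{p\in S}\langle p,g\rangle$. A point $p$ *serves* a vector $g$ if
$$\langle p,g\rangle\ge h_P(g)-\epsilon|g|.$$
Let $\mathrm{Bad}(S)$ be the cone of vectors served by no point of $S$, and let $\mu$ be the standard Gaussian measure. A subset $S\subseteq P$ is an *$(\epsilon,\delta)$-hull* if $\mu(\mathrm{Bad}(S))\le\delta$. Since $\mathrm{Bad}(S)$ is a cone, this agrees with the definition in [1], which uses the uniform measure on the sphere.

We use the streaming model of [1, Section 2.1]. The points arrive once, in an arbitrary order fixed in advance. The algorithm is given $\epsilon$ but not $|P|$. It stores a subset of the points seen, discarded points are lost, and the final stored set is the output. Space is the largest number of points stored. As in [1], the algorithm is also given a bound $k\ge\mathrm{OPT}(P,\epsilon)$, which need not hold for prefixes of the stream. Throughout, $\delta,\gamma\in(0,1/2]$.

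### Previous results

The main theorem on $(\epsilon,\delta)$-hulls of Blum, Braverman, Kumar, Lang and Yang [1, Theorem 6.14 of the arXiv version and its proof] keeps the extreme points in
$$O\!\left(\frac{d^{2d+2}\,k}{\delta^2}\log\frac{kd}{\gamma\delta}\right)\tag{1}$$
random directions. This gives an $(\epsilon,\delta)$-hull with probability $1-\gamma$. For $d=2$ they note that $O(k/\delta)$ points suffice. They leave open the removal of the exponential dependence on $d$. To my knowledge, (1) has not been improved since.

Related work gives different guarantees. Blum, Har-Peled and Raichel [2] compete with $\mathrm{OPT}$ in high dimension, but store the whole input. The $\epsilon$-kernels of [3] have worst-case size exponential in $d$. Woodruff and Yasuda [4] approximate convex hulls in polynomial streaming space, with a multiplicative distortion that grows with $d$. Graham and Oberman [5] also study extreme points in random directions, and bound the error by the curvature of the missed vertices.

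### New results

**Theorem 1 (linear in $k$).** Keep an extreme point in each of
$$\left\lceil (d+1)2^{d+2}k/\delta\right\rceil\cdot\left\lceil\log_2(1/\gamma)\right\rceil$$
independent uniform directions. If $\mathrm{OPT}(P,\epsilon)\le k$, the result is an $(\epsilon,\delta)$-hull with probability at least $1-\gamma$.

This improves the dependence of (1) on each of $d$, $k$ and $\delta$. The next theorem is the main result.

**Theorem 2 (polylogarithmic in $d$).** There is a one-pass algorithm that stores
$$O\!\left(\frac{k^2}{\delta^3}\log^{10}\frac{dk}{\delta\gamma}\right)$$
points and, if $\mathrm{OPT}(P,\epsilon)\le k$, outputs an $(\epsilon,\delta)$-hull with probability at least $1-\gamma$. It uses $\mathrm{poly}(d,k,1/\delta,\log(|P|/\gamma))$ arithmetic operations and Gaussian samples per input point.

**Theorem 3 (independent of $d$).** The same output guarantee can be achieved in one pass, in every dimension, with $O\big(k^3\delta^{-5}\log^8\frac{k}{\delta\gamma}\big)$ stored points.

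These bounds also cover the number of auxiliary random directions stored.

**Theorem 4 (the exponent 2 is optimal).** For every $\zeta\in(0,1)$ there are $\delta_0,C,k_0>0$ such that the following holds for all $k\ge k_0$, $d\ge C\ln k$ and $\epsilon>0$. No randomized one-pass algorithm storing at most $k^{2-\zeta}$ points outputs an $(\epsilon,\delta_0)$-hull with probability at least $1/2$ on every stream with $\mathrm{OPT}(P,\epsilon)\le k$. This holds even if the algorithm keeps unlimited side information, provided that it outputs only stored points.

Apply Theorem 4 with $\zeta/2$ in place of $\zeta$ and with $k=\lfloor e^{d/C}\rfloor$. It shows that any space bound $f(d,\delta)k^{2-\zeta}$ has $f(d,\delta_0)\ge e^{\Omega_\zeta(d)}$. So the exponential factor in Theorem 1 is necessary, up to its base. Among bounds subexponential in $d$, Theorem 2 has the best exponent of $k$.

I do not claim that the exponents of $\delta$ or of the logarithms are optimal. The algorithms of Theorems 2 and 3 use the value of $\epsilon$, as the model permits. The algorithm of Theorem 1 does not.

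### The approach to Theorem 2

Let $T$ be an optimal $\epsilon$-hull. It suffices to match $h_T$ in most directions. The obstacle is that a long stream may contain, for each sampled direction, a point that is unusually good in that one direction only. Such points hide the useful ones.

We use a cascade of filters at decreasing scales. Each filter passes only polynomially many points near any given location, so fresh random directions at the next scale are not misled. This matches $h_T$ up to a small additive loss (Section 5). The directions that cannot afford this loss have a rigid structure, and a few random extreme points serve most of them (Section 4).

## 2. Proof of Theorem 1

Let $p(v)$ be the first point of the stream that maximizes $\langle\cdot,v\rangle$ over $P$. Let $\nu$ be the uniform probability measure on the unit ball. It agrees with $\mu$ on cones. Fix $t\in P$ and put
$$\pi(w)=\nu\{v:\langle p(v)-t,w\rangle\ge0\},\qquad c_d=(d+1)2^{d+1}.$$

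**Lemma 5.** For every $\beta\ge0$, we have $\nu\{w:\pi(w)\le\beta\}\le c_d\beta$.

*Proof.* Let $K$ be the convex hull of $\{w:|w|\le1,\ \pi(w)\le\beta\}$. A linear function that is nonnegative at a convex combination is nonnegative at one of the combined points. By Carathéodory's theorem, $\pi\le(d+1)\beta$ on $K$.

For $v\in K$, the set $K\cap(2v-K)$ is symmetric about $v$, and $\langle p(v)-t,v\rangle\ge0$. So at least half of this set satisfies $\langle p(v)-t,w\rangle\ge0$. By Fubini's theorem,
$$(d+1)\beta\,\nu(K)\ge\int_K\pi\,d\nu\ge\frac12\int_K\nu\big(K\cap(2v-K)\big)\,d\nu(v)=2^{-d-1}\nu(K)^2.$$
The last equality holds because, for fixed $w\in K$, the admissible $v$ form the set $(w+K)/2\subseteq K$. Hence $\nu(K)\le c_d\beta$. ∎

The last identity is the classical averaging argument for finding a large symmetric subset of a convex body. See [6] for related bounds on average half-space depth.

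Let $S$ consist of the extreme points in $m$ random directions. Then
$$\mathbb E\,\nu\{w:\langle t,w\rangle>h_S(w)\}=\int(1-\pi)^m\,d\nu=\int_0^1m(1-\beta)^{m-1}\nu\{\pi\le\beta\}\,d\beta\le\frac{c_d}{m+1}.$$
Let $T$ be an $\epsilon$-hull of size at most $k$. Then $h_T(w)\ge h_P(w)-\epsilon|w|$, so every $w\in\mathrm{Bad}(S)$ has $\langle t,w\rangle>h_S(w)$ for some $t\in T$. Thus $\mathbb E\,\mu(\mathrm{Bad}(S))\le kc_d/(m+1)$.

For $m=\lceil2c_dk/\delta\rceil$, Markov's inequality gives success with probability at least $1/2$. The union of $\lceil\log_2(1/\gamma)\rceil$ independent repetitions proves Theorem 1. ∎

## 3. Geometry of heavy normal cones

In Sections 3–6, put
$$\alpha=\frac{\delta}{100k},\qquad\eta=\frac{\delta}{L^3},$$
where $L=C_0\ln\frac{dk}{\delta\gamma}$ for Theorem 2 and $L=C_0\ln\frac{k}{\delta\gamma}$ for Theorem 3. Here $C_0$ is a sufficiently large absolute constant. In particular, $L\ge300\ln(1/\alpha)$, and each fixed polynomial in $k,1/\delta,1/\gamma,L$ that occurs below is at most $e^{L/4}$. For Theorem 2, these polynomials may also involve $d$.

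Fix an $\epsilon$-hull $T$ with $|T|\le k$. The closed convex cones
$$E_t=\{g:\langle t,g\rangle=h_T(g)\},\qquad t\in T,$$
partition $\mathbb R^d$ up to null sets, and $t$ serves all of $E_t$. Call $t$ *heavy* if $\mu(E_t)\ge\alpha$. The other cones have total measure at most $k\alpha$.

If $\epsilon=0$, the extreme points in $\lceil L/\alpha\rceil$ random directions include every heavy $t$ with probability at least $1-ke^{-L}$. This proves Theorems 2 and 3 in that case. Otherwise we rescale so that **$\epsilon=1$**.

Write each $p\in P$ as
$$p=q_p+e_p,\qquad q_p\in\operatorname{conv}T,\quad|e_p|\le1,$$
with $e_t=0$ for $t\in T$. We repeatedly use the Gaussian tail bound
$$\mu\{g:|\langle x,g\rangle|>\sqrt{2L}\,|x|\}\le e^{-L}.\tag{2}$$

For a fixed heavy $t$, write
$$E=E_t,\qquad u=\mathbb E[g\mid g\in E],\qquad E^\lambda=E+\lambda u,\qquad\phi(p)=\langle t-q_p,u\rangle .$$
We have $u\in E$, so $E^\lambda\subseteq E$ for $\lambda\ge0$. Also $\langle t-q_p,g\rangle\ge0$ on $E$, so $\phi(p)\ge0$. The next lemma shows that the single number $\phi(p)$ controls the quality of $p$ on most of $E$, however thin $E$ is.

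**Lemma 6.** Let $p\in P$ and $0<\lambda\le1$.

- **(a)** $\mu(E^\lambda)\ge(1-\lambda L/100)\,\mu(E)$, and every $g\in E^\lambda$ satisfies
$$\lambda\phi(p)\le\langle t-q_p,g\rangle=\langle t-p,g\rangle+\langle e_p,g\rangle.$$
- **(b)** $|t-p|\le2\phi(p)/\alpha+1$.
- **(c)** $\langle t-q_p,g\rangle\le3L\phi(p)$ for all $g\in E$ outside a set of measure $e^{-L}$. Hence $\langle t-p,g\rangle\le3L\phi(p)+\sqrt{2L}$ for all $g\in E$ outside a set of measure $2e^{-L}$.

*Proof.* Put $x=t-q_p$.

(a) By Jensen's inequality, $e^{|u|^2}\le\mathbb E[e^{\langle u,g\rangle}\mid g\in E]\le e^{|u|^2/2}/\alpha$. So $|u|^2\le2\ln(1/\alpha)$. By Jensen's inequality again,
$$\mu(E^\lambda)=\int_Ee^{-\lambda\langle u,g\rangle-\lambda^2|u|^2/2}\,d\mu\ge\mu(E)\,e^{-3\lambda|u|^2/2}\ge\mu(E)\big(1-3\lambda\ln(1/\alpha)\big).$$
The second assertion is the inequality $\langle x,g-\lambda u\rangle\ge0$.

(b) If $x\ne0$, the slab $0\le\langle x,g\rangle\le\alpha|x|$ has measure at most $\alpha/2$. So $\langle x,g\rangle\ge\alpha|x|$ on at least half of $E$, and $\phi(p)\ge\alpha|x|/2$.

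(c) Assume $x\neq0$, so that $\phi(p)>0$. Gaussian measure is log-concave and $E$ is convex. By Prékopa's theorem that marginals of log-concave functions are log-concave, the function $F(y)=\Pr[\langle x,g\rangle\ge y\mid g\in E]$ is log-concave. We have $F(0)=1$, and $F(3\phi(p))\le1/3$ by Markov's inequality. Therefore $F(3L\phi(p))\le3^{-L}$. The second assertion follows from (2). ∎

## 4. Repairing a small additive loss

Call $S\subseteq P$ *adequate* if every heavy $t$ satisfies
$$\mu\{g\in E_t:h_S(g)<\langle t,g\rangle-\eta\}\le2\alpha+\frac{\delta}{100}\,\mu(E_t).\tag{3}$$

**Proposition 7.** Let $S'$ consist of the extreme points $p(g)$ for $\lceil32L^2/\alpha\rceil$ independent Gaussian vectors $g$. With probability at least $1-\gamma/2$, the set $S\cup S'$ is a $(1,\delta)$-hull for every adequate $S$.

We first show that every set of non-negligible measure contains many positively correlated pairs. Write $\hat g=g/|g|$.

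**Lemma 8.** Let $\mu(Y)\ge\alpha$, and draw $g,w$ independently from $\mu$ conditioned on $Y$. Then $X=\sqrt d\,\langle\hat g,\hat w\rangle$ satisfies
$$\Pr\left[X\ge\frac1{4\sqrt{2L}}\right]\ge\frac1{16L}.$$

*Proof.* We have $\mathbb EX=\sqrt d\,|\mathbb E\hat g|^2\ge0$. The matrix $M=\mathbb E\,\hat g\hat g^{\top}$ has trace $1$, so $\mathbb EX^2=d\operatorname{tr}M^2\ge1$ (the Welch bound).

Put $s=\sqrt{2L}$. Without the conditioning, $X|g|/\sqrt d$ is standard normal and $|g|$ is independent of $X$. So the even moments of the symmetric variable $X$ are at most the Gaussian ones. Its fourth moment is then at most $3$, and $|X|>s$ has probability at most $2e^{-L}$. With the conditioning, Cauchy–Schwarz therefore gives
$$\mathbb E[X^2\mathbf 1_{|X|>s}]\le\alpha^{-2}\sqrt{6e^{-L}}\le1/12.$$
It follows that $\mathbb E|X|\ge11/(12s)$. Since $\mathbb EX\ge0$,
$$\frac{11}{24s}\le\mathbb E\max(X,0)\le\frac1{4s}+s\Pr\left[X\ge\frac1{4s}\right]+\frac1{12s}.$$
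So the probability is at least $1/(8s^2)$. ∎

*Proof of Proposition 7.* Let $\Sigma=\{g:|g|\ge\sqrt d/2\}$. The Paley–Zygmund inequality for $|g|^2$ gives $\mu(\Sigma)\ge3/16$. Fix a heavy $t$, and define the set of *tight* vectors
$$A=\{g\in E^{\delta/L}\cap\Sigma:\ h_P(g)-|g|>\langle t,g\rangle-\eta\}.$$

*Structure of tight vectors.* If $g\in A$ and $p=p(g)$, then
$$\langle t-q_p,g\rangle+\big(|g|-\langle e_p,g\rangle\big)<\eta,$$
and both terms are nonnegative. Lemma 6(a) gives $\phi(p)\le\eta L/\delta=L^{-2}$. Also
$$|e_p-\hat g|^2\le2-2\langle e_p,\hat g\rangle\le2\eta/|g|\le4L^{-3}.$$
By Lemma 6(c) and (2), for each fixed $g\in A$, all $w\in E$ outside a set of measure $2e^{-L}$ satisfy
$$\langle p(g)-t,w\rangle\ge\langle\hat g,w\rangle-6/L.\tag{4}$$

*Most tight vectors are served by $S'$.* Let $\pi(w)=\mu\{g:\langle p(g)-t,w\rangle\ge0\}$ and $Y=\{w\in A:\pi(w)<\alpha/(32L)\}$. Suppose that $\mu(Y)\ge\alpha$. Since $Y\subseteq\Sigma$, Lemma 8 shows that at least a $1/(16L)$ fraction of the pairs $(g,w)\in Y^2$ have $\langle\hat g,w\rangle\ge1/(8\sqrt{2L})\ge6/L$. By (4),
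$$\int_Y\pi\,d\mu\ge\frac{\mu(Y)^2}{16L}-2e^{-L}\mu(Y)\ge\frac{\alpha\,\mu(Y)}{32L}.$$
This contradicts the definition of $Y$. Hence $\mu(Y)<\alpha$.

Each $w\in A\setminus Y$ has $h_{S'}(w)\ge\langle t,w\rangle$, and so is served, except with probability $e^{-L}$. Apply Markov's inequality and a union bound over $t$. With probability at least $1-ke^{-L}/\alpha\ge1-\gamma/2$, we have $\mu(A\cap\mathrm{Bad}(S'))\le2\alpha$ for every heavy $t$.

*Summing the errors.* A vector in $(E^{\delta/L}\cap\Sigma)\setminus A$ is served by $S$ unless it lies in the set in (3). Also $\mu(E\setminus E^{\delta/L})\le\delta\mu(E)/100$. Therefore
$$\mu\big(\mathrm{Bad}(S\cup S')\cap\Sigma\big)\le k\alpha+\sum_{t\text{ heavy}}\Big(4\alpha+\frac{2\delta}{100}\mu(E_t)\Big)\le\frac{7\delta}{100}.$$
The length and direction of a Gaussian vector are independent, so the left side equals $\mu(\mathrm{Bad}(S\cup S'))\,\mu(\Sigma)$. Thus $\mu(\mathrm{Bad}(S\cup S'))\le\delta$. ∎

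The set $S'$ is maintained in one pass with $O(kL^2/\delta)$ points. For Theorems 2 and 3, it remains to maintain an adequate set in parallel.

## 5. Proof of Theorem 2

### The algorithm

Set
$$\rho=4\sqrt{d/\alpha},\qquad J=\lceil\log_2\rho\rceil,\qquad N=\lceil2L/\alpha\rceil,$$
and, for $0\le j\le J$,
$$W_j=8\cdot2^jL^3,\qquad M_j=7L^2W_j,\qquad\tau_j=2^j\alpha\eta,\qquad R=5LW_J/\alpha.$$
The ratio $K=M_j/\tau_j=56L^8/(\alpha\delta)$ does not depend on $j$. We write $B(x,r)$ for the closed Euclidean ball.

**Buffers.** A level-$j$ buffer with *anchor* $a$ starts as $G=\{a\}$. Its value is
$$f(G)=\mathbb E_{w\sim\mu}\min\{M_j,\ h_G(w)-\langle a,w\rangle\}\in[0,M_j].$$
When offered a point $p$, the buffer ignores it if $|p-a|>R$. Otherwise it tests the gain $f(G\cup\{p\})-f(G)$. It inserts $p$ if the gain exceeds $\tau_j$, and rejects $p$ if the gain is at most $\tau_j/2$. In between, either decision is allowed. A buffer thus has at most $2K+1$ points. This is the threshold rule familiar from streaming submodular maximization [7].

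**Trackers.** Each level $j$ has $N$ trackers, each with an independent Gaussian vector $g$. A tracker with $|g|>\rho$ is switched off. The others watch a substream $F_{j+1}$, defined below.

The first point of $F_{j+1}$ becomes an anchor of the tracker. A later point $p\in F_{j+1}$ becomes a new anchor if $\langle p-a,g\rangle>W_j$, where $a$ is the tracker's latest anchor. Each new anchor starts a level-$j$ buffer. The tracker keeps only the buffers of its two latest anchors.

**The cascade.** Let $F_{J+1}$ be the whole stream. When a point $p$ arrives, do the following for $j=J,J-1,\dots,0$.

1. If $p\in F_{j+1}$, show $p$ to the level-$j$ trackers.
2. Whether or not $p\in F_{j+1}$, offer $p$ to all current level-$j$ buffers.
3. Declare $p\in F_j$ if it entered some level-$j$ buffer, as an anchor or by insertion.

The substreams $F_j$ are not stored. The output is the union of the final buffers, together with $S'$. The buffers hold at most
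$$2(J+1)N(2K+1)=O(k^2\delta^{-3}L^{10})$$
points. Note that $F_{j+1}$ is determined by the stream and the randomness of the levels above $j$.

### Correctness

**Lemma 9.** For $j\le J$ and $x\in\mathbb R^d$, we always have $|F_j\cap B(x,R)|\le e^{L/4}$.

*Proof.* Each such point entered a buffer whose anchor lies in $B(x,2R)$. For an active tracker, $\langle\cdot,g\rangle$ varies by at most $4R\rho$ on this ball. It increases by more than $W_j\ge1$ from one anchor to the next. So the count is at most $N(1+4R\rho)(2K+1)$, which is bounded by a fixed polynomial in $d,k,1/\delta,L$. ∎

Fix a heavy $t$ and an occurrence of it in the stream. For $0\le j\le J+1$, let $\mathcal I_j$ be the following event:

> $F_j$ contains a point $s$ that arrives no later than $t$ and has $\phi(s)\le2^{j-1}L^2$.

The event $\mathcal I_{J+1}$ always holds, with $s=t$.

**Lemma 10.** Let $0\le j\le J$. Condition on the randomness of the levels above $j$, and suppose that $\mathcal I_{j+1}$ holds. Then, with probability at least $1-e^{-L}$, the event $\mathcal I_j$ holds and some final level-$j$ buffer $G$ satisfies
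$$\mu\{w\in E:h_G(w)<\langle t,w\rangle-y\}\le\tau_j/y+2e^{-L}\qquad\text{for all }y>0.\tag{5}$$

*Proof.* Write $W=W_j$. Let $s\in F_{j+1}$ witness $\mathcal I_{j+1}$, so $\phi(s)\le2^jL^2$.

*Step 1: some tracker is good.* Call $g$ *good* if all of the following hold:

- $g\in E^{1/L}$;
- $|g|\le\rho$;
- $\langle t-s,g\rangle\le W/2$;
- $\langle e_p,g\rangle\le W/2$ for all $p\in F_{j+1}\cap B(t,R)$.

The first condition holds on measure at least $0.99\alpha$, by Lemma 6(a). The second fails on measure at most $d/\rho^2=\alpha/16$. The third fails on measure at most $2e^{-L}$ within $E$, by Lemma 6(c). For $j<J$, the fourth fails on measure at most $e^{-3L/4}$, by Lemma 9 and (2). For $j=J$ it follows from the second, since $\rho<W_J/2$.

So the good vectors have measure at least $\alpha/2$. The level-$j$ vectors are independent of the conditioning. Hence one of them is good with probability at least $1-(1-\alpha/2)^N\ge1-e^{-L}$. Fix such a tracker, with vector $g$.

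*Step 2: it keeps a buffer anchored near $t$.* Let $p\in F_{j+1}$. If $p\notin B(t,R)$, then $\phi(p)\ge\alpha(R-1)/2\ge2LW_J$ by Lemma 6(b). Lemma 6(a) then gives
$$\langle t-p,g\rangle\ge2W_J-\rho>3W/2.$$
If $p\in B(t,R)$, Lemma 6(a) gives $\langle t-p,g\rangle\ge\phi(p)/L-W/2$. Thus every $p\in F_{j+1}$ satisfies
$$\langle p,g\rangle\le\langle t,g\rangle+W/2,\tag{6}$$
$$\langle t-p,g\rangle\le3W/2\ \Longrightarrow\ |t-p|\le R\ \text{ and }\ \phi(p)\le2LW.\tag{7}$$

Let $a$ be the tracker's latest anchor when $t$ is offered to the level-$j$ buffers. The tracker has already seen $s$, so
$$\langle a,g\rangle\ge\langle s,g\rangle-W\ge\langle t,g\rangle-3W/2.$$
Two further anchors would violate (6). So the buffer of $a$ survives to the end. By (7), $|t-a|\le R$ and $\phi(a)\le2LW$.

*Step 3: this buffer approximates $t$.* Let $G$ be the buffer of $a$ just after $t$ is offered. Whether or not $t$ was inserted, $f(G\cup\{t\})-f(G)\le\tau_j$.

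By Lemma 6(c), all $w\in E$ outside a set of measure $2e^{-L}$ have $\langle t-a,w\rangle\le6L^2W+\sqrt{2L}\le M_j$. For these $w$, the integrand of $f(G\cup\{t\})-f(G)$ is at least $\langle t,w\rangle-h_G(w)$. The integrand is nonnegative everywhere, so Markov's inequality gives (5). Later insertions preserve (5).

*Step 4: the event $\mathcal I_j$ holds.* Keep $G$ as in Step 3. Apply (5) with $y=2^j$, and apply (2) to $e_p$ for each $p\in G$. The exceptional sets have total measure at most $\alpha\eta+(2K+3)e^{-L}<\mu(E^{1/L})$. So some $w\in E^{1/L}$ has $h_G(w)\ge\langle t,w\rangle-2^j$ and $\langle e_p,w\rangle\le\sqrt{2L}$ for all $p\in G$.

Let $s'$ maximize $\langle\cdot,w\rangle$ on $G$. Lemma 6(a) gives
$$\phi(s')\le L\big(2^j+\sqrt{2L}\big)\le2^{j-1}L^2.$$
The point $s'$ belongs to $F_j$ and arrived no later than $t$. ∎

Apply Lemma 10 for $j=J,\dots,0$ and for every heavy $t$. The total failure probability is at most $k(J+1)e^{-L}\le\gamma/2$. For $j=0$ and $y=\eta$, the right side of (5) is at most $2\alpha$. So the union of the final buffers is adequate, and Proposition 7 gives the output guarantee.

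### Running time

A gain is the mean of a random variable with values in $[0,M_j]$. By the Chernoff bound, $O(K\log(1/\beta))$ fresh Gaussian samples give an allowed decision with probability $1-\beta$. The samples can be processed one at a time. Use $\beta=\gamma/(2i^2)$ for the $i$-th test at each level, divided by $J+1$.

The analysis above applies to the process in which every disallowed decision is corrected. The actual run agrees with that process except with probability $\gamma$. Replacing $\gamma$ by $\gamma/2$ completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Here $L$ does not depend on $d$, and we bound only the space. We maintain an adequate set deterministically. Put
$$D=L^2/\delta,\qquad R=12L^2D/\alpha,\qquad\tau=\alpha\eta,\qquad\omega(S)=\mathbb E_{g\sim\mu}\,h_S(g).$$
Let $\mathrm{top}_S(g)$ be the maximizer of $\langle\cdot,g\rangle$ on $S$, which is unique for almost every $g$. When $p$ arrives:

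1. Insert $p$ if $S$ is empty or $\omega(S\cup\{p\})-\omega(S)>\tau$.
2. While some $s\in S$ has $\mu\{g:\mathrm{top}_S(g)\in B(s,R)\}<\alpha/2$, delete one such $s$.

**Space.** After step 2, take a maximal subset of $S$ with pairwise distances greater than $2R$. The balls of radius $R$ about its points are disjoint, so it has at most $2/\alpha$ points. Hence at most $2/\alpha$ balls of radius $2R$ cover $S$.

Let $s_1,\dots,s_n$ be the points of $S$ in one such ball, in order of insertion. When $s_i$ was inserted, $s_1,\dots,s_{i-1}$ were present. The gain of a point over a subset is at least its gain over the whole set. With the standard bound on the expected maximum of $n$ Gaussians, this gives
$$(n-1)\tau\le\omega(\{s_1,\dots,s_n\})\le2R\sqrt{2\ln n}.$$
Since $R/\tau=12L^7/(\alpha\delta)^2$, we get $n=O(\sqrt L\,R/\tau)$. Thus at all times $|S|=O(k^3\delta^{-5}L^8)$, and in particular $|S|\le e^{L/4}$.

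**Useful points are never deleted.** Fix a heavy $t$, and suppose that a current point $s\in S$ has $\phi(s)\le D$. By Lemma 6 and (2), a set of $g\in E^{1/L}$ of measure at least $\alpha/2$ satisfies
$$\langle t-s,g\rangle\le3LD+\sqrt{2L}\qquad\text{and}\qquad\langle e_p,g\rangle\le\sqrt{2L}\ \text{ for all }p\in S.$$
For such $g$ and $p=\mathrm{top}_S(g)$, Lemma 6(a) gives $\phi(p)\le L(3LD+2\sqrt{2L})\le4L^2D$. By Lemma 6(b), $|p-s|\le|p-t|+|t-s|\le R$. So $s$ is not deleted.

**Adequacy.** Let $S_0$ be the stored set just after step 1 for $t$. Then $\omega(S_0\cup\{t\})-\omega(S_0)\le\alpha\eta$. By Markov's inequality and (2), all $g\in E^{\delta/L}$ outside a set of measure $2\alpha$ satisfy
$$h_{S_0}(g)\ge\langle t,g\rangle-\eta\qquad\text{and}\qquad\langle e_p,g\rangle\le\sqrt{2L}\ \text{ for all }p\in S_0.$$
For these $g$, a maximizer $s\in S_0$ has $\phi(s)\le(L/\delta)(\eta+\sqrt{2L})\le D$, so it survives to the end. Since $\mu(E\setminus E^{\delta/L})\le\delta\mu(E)/100$, the final set satisfies (3). Proposition 7 completes the proof. ∎

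## 7. Proof of Theorem 4

The stream presents about $k/2$ clusters. The important point of each cluster is revealed only after the cluster has passed, by the position of the next one. We then arrange that every other point serves only about a $k^{-2}$ share of a set of directions of constant measure.

Rescale so that $\epsilon=1$. Put
$$\kappa=\zeta/100,\qquad\theta=\kappa^2,\qquad n=\lfloor k/2\rfloor,\qquad b=\sqrt{2\ln n},\qquad C=24/\theta^2.$$
Let $e_1$ be the first basis vector and let $\delta_0=\frac14\mu\{g:1\le g_1\le1+\theta\}$. Below, $o(1)$ refers to $k\to\infty$ with $\zeta$ fixed, uniformly in $d\ge C\ln k$.

### The random stream

Draw independent $N(0,I/d)$ vectors $y_j$ for $j\le n$, and $z_{i,r}$ for $i\le n$ and $r\le n^4$. Draw independent uniform indices $r_i\le n^4$, and write $z_i=z_{i,r_i}$. Define
$$v_i=(1-2\theta)b\,e_1-z_i,\qquad w_j=y_j-(1+2\theta)b\,e_1.$$
Take $Q$ sufficiently large in terms of $n,d,\kappa$, and then $H$ sufficiently large in terms of $n,d,\kappa,Q$. Put
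$$c_1=0,\qquad c_{i+1}=c_i+Q^{\,n+1-i}v_i,\qquad t_i=c_i+z_i/4,\qquad f_j=Hw_j,$$
$$q_{ij}=\Big(1-\frac1{\kappa H}\Big)t_i+\frac1{\kappa H}f_j=t_i+\frac{w_j}{\kappa}-\frac{t_i}{\kappa H}.$$
Fix a finite set $X$ of unit vectors with $h_X(g)\ge|g|-1$ whenever $|g|\le2\sqrt d$. The stream consists of:

1. for $i=1,\dots,n$ in turn, *block $i$*, which is the points $c_i+z_{i,r}/4$ for $r=1,\dots,n^4$;
2. all points $f_j$, and all points $q_{ij}+x$ with $x\in X$.

*Group $i$* consists of block $i$ and the points $q_{ij}+x$ for all $j$ and $x$.

Let $\mathcal N$ be the event that each of the vectors $y_j,z_{i,r}$ has norm at most $2$, and that the sum of any two distinct ones has norm at most $\sqrt2(1+\theta)$. Gaussian concentration gives $\Pr[|z|>1+\theta]\le e^{-d\theta^2/2}\le k^{-12}$ for $z\sim N(0,I/d)$. A union bound gives $\Pr[\mathcal N]=1-o(1)$.

On $\mathcal N$, block $i$ lies within distance $1$ of $t_i$. Each $q_{ij}$ lies on the segment $[t_i,f_j]$. So the $t_i$ and $f_j$ form a $1$-hull, and $\mathrm{OPT}(P,1)\le k$. For large $H$, we also have $|t_i|/(\kappa H)\le1/(2\sqrt d)$ on $\mathcal N$.

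### The algorithm loses every $t_i$

The stream up to the end of block $i$ is independent of $r_i$. An algorithm storing at most $k^2$ points therefore holds $t_i$ at that moment with probability at most $k^2/n^4$. With probability $1-o(1)$, it loses all the $t_i$.

### A large set of hard vectors

Call $g$ *hard* if:

- **(H1)** $1\le g_1\le1+\theta$ and $1-\theta/2\le|g|/\sqrt d\le1+\theta/2$;
- **(H2)** $(1-\theta)b\le\max_j\langle y_j,g\rangle\le(1+\theta)b$ and $\max_i\langle z_i,g\rangle\ge(1-\theta)b$;
- **(H3)** $|\langle v_i,g\rangle|\ge n^{-2}$ for all $i$.

Condition (H1) holds on measure $4\delta_0-o(1)$. For a fixed such $g$, the numbers $\langle y_j,g\rangle$ and $\langle z_i,g\rangle$ are independent $N(0,|g|^2/d)$ variables. The maximum of $n$ independent standard normals is $(1+o(1))b$ in probability, so (H2) holds with probability $1-o(1)$. Condition (H3) fails with probability $O(1/n)$.

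By Fubini's theorem and Markov's inequality, with probability $1-o(1)$ the hard vectors have measure at least $2\delta_0$.

### Every other point serves few hard vectors

**Lemma 11.** On $\mathcal N$, each stream point other than the $t_i$ serves a set of hard vectors of measure at most $n^{-2+64\kappa}$.

*Proof.* Let $g$ be hard. Since $(1-2\theta)(1+\theta)<1-\theta$, some $\langle v_i,g\rangle$ is negative. Let $i=i(g)$ be the first such index. Then
$$\langle z_i,g\rangle>(1-2\theta)b.\tag{8}$$
By (H1) and (H2), $-5\theta b\le\max_j\langle w_j,g\rangle\le-\theta b$. Taking the best point of the form $q_{ij}+x$, we get for large $k$ that
$$h_P(g)-|g|\ge\langle t_i,g\rangle-5\kappa b-2\ge\langle t_i,g\rangle-6\kappa b.\tag{9}$$

*Only group $i(g)$ can serve $g$.* Let $U=2\sqrt d\,(b+2)$, which bounds every $|\langle v_l,g\rangle|$. By (H3) and the choice of $i$,
$$\langle c_i-c_l,g\rangle\ge Qn^{-2}\quad(l<i),\qquad\langle c_i-c_l,g\rangle\ge Q^{\,n+1-i}\big(n^{-2}-nU/Q\big)\quad(l>i).$$
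Group $l$ lies within distance $3+(2b+2)/\kappa$ of $c_l$, and this bound does not depend on $Q$. So for large $Q$, no point of a group $l\ne i$ reaches the right side of (9). For large $H$, neither does any $f_j$, since $\langle f_j,g\rangle\le-H\theta b$.

*Points of group $i$.* Fix $p\ne t_i$ in group $i$, and suppose that it serves a hard $g$. Then $i(g)=i$, so (8) and (9) apply.

- If $p=c_i+z_{i,r}/4$ with $r\ne r_i$, then (9) gives $\langle z_{i,r},g\rangle\ge\langle z_i,g\rangle-24\kappa b$. Put $a_p=z_i+z_{i,r}$.
- If $p=q_{ij}+x$, then (9) gives $\langle w_j/\kappa+x,g\rangle\ge-6\kappa b-1\ge-7\kappa b$. Hence $\langle y_j+\kappa x,g\rangle\ge(1-5\theta)b$. Put $a_p=z_i+y_j+\kappa x$.

In both cases $a_p$ does not depend on $g$. By $\mathcal N$ and (8),
$$|a_p|\le\sqrt2(1+2\kappa),\qquad\langle a_p,g\rangle\ge2(1-14\kappa)b.$$
The half-space defined by the last inequality has Gaussian measure at most
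$$\exp\!\left(-b^2\,\frac{(1-14\kappa)^2}{(1+2\kappa)^2}\right)\le e^{-b^2(1-32\kappa)}=n^{-2+64\kappa}.\qquad∎$$

Now consider an algorithm storing at most $k^{2-\zeta}$ points. With probability $1-o(1)$, the event $\mathcal N$ holds, the hard vectors have measure at least $2\delta_0$, and all the $t_i$ are lost. The output then serves hard vectors of measure at most $k^{2-\zeta}n^{-2+64\kappa}=o(1)$, so it is not a $(1,\delta_0)$-hull.

An algorithm that succeeded with probability $1/2$ on every valid stream would succeed here with probability at least $1/2-o(1)$. For large $k$ this is a contradiction, which proves Theorem 4. ∎
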